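\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Top Polarisation in t$\gamma$, tZ and tH Production\\ via Flavour Changing Neutral Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leading-order top spin density matrix in t$\gamma$, tZ and tH production is given in closed form for all ten complex flavour changing couplings of a light quark, interference included. We use it to prove lower bounds on the top polarisation, which controls how well the chirality of a coupling can be measured. For a photon dipole the polarisation exceeds $92.5\%$ at every point of the partonic phase space, and $70\%$ in proton collisions for any parton densities. For a Z dipole a boost-invariant lepton angle has analysing power at least $p_T/\sqrt{p_T^2+m_t^2}$, and the same holds for tZ production by a gluon dipole above $p_T=143$~GeV. We also prove that the lepton distributions fix the moduli of all ten couplings and, generically, all 18 physical parameters.
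\end{abstract}

\section{Introduction}

The GIM mechanism keeps the Flavour Changing Neutral Currents (FCNC) of the top quark far below the reach of the Large Hadron Collider in the Standard Model (SM). A signal would therefore be new physics, and the chirality and phases of the couplings would be the main clue to its origin.

Amorim et al.\ \cite{amorim} simulated t$\gamma$, tZ and tH production with a general FCNC Lagrangian. They found no dependence of the production spectra on the chirality, but a clear one in the lepton angle $\theta^*$ of tZ events. QCD corrections to these processes are known \cite{degrande,forslund}, ATLAS has bounded the tensor tZq couplings \cite{atlas}, and there are global fits \cite{durieux,cms}. The latest fit \cite{cms} sets the two chiralities of each dipole and Yukawa coupling equal. The closest study of the chirality is that of Rindani \cite{rindani}, for the Yukawa coupling alone. He finds a $10\%$ effect in the lepton azimuth for the up quark and a negligible one for the charm quark.

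Here we treat all the couplings together, and replace such numerical observations by inequalities valid event by event and by a uniqueness result for the couplings. To our knowledge both are new. We work at leading order, with massless u and c quarks and an on-shell top that decays as in the SM. Backgrounds and detector effects are not included, so we do not derive new exclusion limits.

\section{The Lagrangian and the Amplitudes}

We label each coupling by the chirality $h=L,R$ of the light quark $q$. The Lagrangian of \cite{amorim}, based on the operators of \cite{juan}, is then
\begin{align}
\mathcal L=\sum_{h}\bar t\Big[&\frac{g_s\zeta_h}{2m}\Big(1+\frac Hv\Big)T^a\sigma^{\mu\nu}G^a_{\mu\nu}
+\frac{e\lambda_h}{2m}\sigma^{\mu\nu}A_{\mu\nu}\notag\\
&+\frac{g_wX_h}{2c_w}\gamma^\mu Z_\mu+\frac{g_wK_h}{4c_wM_Z}\sigma^{\mu\nu}Z_{\mu\nu}
+\frac{\eta_h}{\sqrt2}H\Big]P_h\,q+\text{h.c.},
\end{align}
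with $m=m_t$. We have restored the tqgH vertex required by gauge invariance \cite{degrande,durieux}. The SM vertices in the Lagrangian are $-g_sT^a\gamma^\mu$, $-\frac23e\gamma^\mu$, $-m/v$ and $-(g_w/c_w)\gamma^\mu\hat g$, with $\hat g=g_LP_L+g_RP_R$. Here $g_L\simeq0.346$, $g_R\simeq-0.154$ and $\delta\equiv g_L-g_R=\frac12$. Rephasing $q_L$ and $q_R$ removes two phases, which leaves 18 real parameters per flavour.

Consider $q(p_1)\,g(p_2)\to t(p)\,B(k)$, where $B$ has mass $M<m$. Let $s=r^2=2p_1\cdot p_2$, $\hat t=(p_1-k)^2$ and $\hat u=(p_2-k)^2$. As independent variables we take the top transverse momentum $p_T$ and $z=p\cdot p_2/p_1\cdot p_2\in(0,1)$. We write $y=1-z$, $\Delta=m^2-M^2$, $m_T^2=m^2+p_T^2$, $\mu^2=ym^2+zM^2$ and
\begin{equation}
w=\frac{p_T^2+\mu^2}{y}=zs=m^2-\hat t,\qquad
Q=p_T^2+zM^2=-y\hat t,\qquad
E=Q+y^2m^2=zy(s-m^2).
\end{equation}

The two quark chiralities do not interfere. Start with a right-handed quark, whose spinor is $|1\ra$. We use the standard spinor technique \cite{kleiss}, with phases such that $\la12\ra=[21]=r$ and $\la1|\slashed p|2]=rp_T$. The polarisations $\epsilon$ of the gluon, those $\omega$ of the outgoing boson and the top spinors are
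\begin{gather}
\slashed\epsilon_a=\frac{\sqrt2}{r}\big(|1\ra[2|+|2]\la1|\big),\qquad
\slashed\epsilon_b=\frac{\sqrt2}{r}\big(|2\ra[1|+|1]\la2|\big),\notag\\
\omega_{a,b}=\epsilon_{a,b}+\frac{\sqrt2\,p_T}{ys}\,p_2,\qquad
\omega_0=\frac kM-\frac{2M}{ys}\,p_2,\\
\bar u_\ua=\la2|(\slashed p+m)/\sqrt w,\qquad \bar u_\da=[2|(\slashed p+m)/\sqrt w .\notag
\end{gather}
Writing the two top states as a pair $(\ua,\da)$, these definitions give
\begin{gather}
\sqrt z\,\bar u|1\ra=(-m,p_T),\quad \sqrt z\,\bar u|2\ra=(0,zr),\quad
\sqrt z\,\bar u|1]=(p_T,m),\quad \sqrt z\,\bar u|2]=(zr,0),\notag\\
\slashed k|1]=p_T|1\ra+\frac{p_T^2+M^2}{yr}|2\ra,\qquad \slashed k|2]=-yr|1\ra-p_T|2\ra,\label{rules}\\
\slashed p_2\slashed\epsilon_a=-\sqrt2\,|2][2|,\qquad \slashed p_2\slashed\epsilon_b=\sqrt2\,|2\ra\la2|,\qquad
2p\cdot\epsilon_{a,b}=\sqrt2\,p_T .\notag
\end{gather}
The second line changes sign when angle and square spinors are exchanged. The tree diagrams form the combinations
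\begin{align}
n_{S,X,K}&=\frac{w\sqrt z}{\sqrt2}\,\bar u\Big[\frac{\Gamma\slashed p_2\slashed\epsilon}{s}
-\frac{(2p\cdot\epsilon+\slashed p_2\slashed\epsilon)\Gamma}{w}\Big]|1\ra,
\qquad \Gamma=1,\ \slashed\omega,\ \slashed k\slashed\omega,\notag\\
n_G&=\frac{\sqrt z}{\sqrt2\,w}\,\bar u\Big[\frac{\slashed\omega\hat g(\slashed p_1+\slashed p_2+m)\slashed p_2\slashed\epsilon}{s-m^2}
+\frac{\slashed p_2\slashed\epsilon(\slashed p_1-\slashed k)\slashed\omega\hat g}{\hat t}\Big]|1\ra,\label{diagrams}\\
n_H&=\frac{\sqrt z}{\sqrt2\,w}\,\bar u\Big[1+\frac{m(\slashed p_1+\slashed p_2+m)}{s-m^2}\Big]\slashed p_2\slashed\epsilon\,|1\ra .\notag
\end{align}
The amplitude is $\sqrt2\,g_sT^aN/(w\sqrt z)$, where
\begin{gather}
N_Z=\frac{g_w}{2c_w}\Big(Xn_X-\frac KM\,n_K+\frac{2\zeta}{m}\,w^2n_G\Big),\notag\\
N_\gamma=\frac em\Big(-\lambda\,n_K+\frac23\,\zeta\,w^2n_G\Big),\qquad
N_H=\frac{\eta}{\sqrt2}\,n_S+\frac{\zeta}{mv}\,w^2n_H .\label{N}
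\end{gather}
For the photon one sets $M=0$ and $g_L=g_R=1$, and omits $\omega_0$. Inserting (\ref{rules}) in (\ref{diagrams}) gives
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\epsilon\,\omega & n_X & n_K\\ \hline
aa & \sqrt2\,(zp_T^2/y,\ 0) & \sqrt2\,p_T^2\,(m,\ -p_T/y)\\
ab & \sqrt2\,(-\mu^2/y,\ mp_T) & \sqrt2\,(0,\ zM^2p_T/y)\\
a0 & \big(-p_T(\mu^2+zM^2)/y,\ mp_T^2\big)/M & Mp_T\big(-m,\ (1+z)p_T/y\big)\\
ba & -\sqrt2\,(z\mu^2/y,\ 0) & \sqrt2\,\big(-m\mu^2,\ p_T(p_T^2+2\mu^2)/y\big)\\
bb & \sqrt2\,(p_T^2/y,\ mp_T) & \sqrt2\,(0,\ zM^2p_T/y)\\
b0 & -\big(p_T(\mu^2+zM^2)/y,\ m\mu^2\big)/M & -M\big(mp_T,\ (1+z)\mu^2/y\big)
\end{array}\label{table}
\end{equation}
and
\begin{gather}
n_G^{ba}=\sqrt2\,\Big(\frac{ym(g_L-zg_R)}{E},\ p_T\Big[\frac{zg_R}{Q}-\frac{g_L}{E}\Big]\Big),\qquad
n_G^{bb}=\sqrt2\,\Big(0,\ p_T\Big[\frac{g_R}{Q}-\frac{zg_L}{E}\Big]\Big),\notag\\
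n_G^{b0}=\frac{\delta}{ME}\,(ymp_T,\ -Q)+2zM\Big(0,\ \frac{g_L}{E}-\frac{g_R}{Q}\Big),\label{table2}\\
n_S^a=(mp_T,\ -p_T^2),\qquad n_S^b=(mp_T,\ \mu^2),\qquad n_H^b=-\frac1E\,(ymp_T,\ Q+2ym^2).\notag
\end{gather}
Both $n_G$ and $n_H$ vanish for $\epsilon_a$.

Let $\hat p_1$ and $\hat p_2$ be the quark and gluon directions in the top rest frame. A right-handed spinor $|i\ra$ gives a top with spin along $\hat p_i$. By the first line of (\ref{rules}), the basis $(\ua,\da)$ therefore refers to the right-handed axes in which
\begin{equation}
\hat p_2=-\hat e_3,\qquad \hat p_1=\big[-2mp_T\,\hat e_1+(m^2-p_T^2)\,\hat e_3\big]/m_T^2 .\label{axes}
\end{equation}
Define $\rho^R=\sum NN^\dagger$, summed over $\epsilon$ and $\omega$. Define $\rho^L$ by the same formulae, with the $h=L$ couplings and $g_L\leftrightarrow g_R$. Reflection in the scattering plane exchanges the chiralities and reverses the two spin components in that plane. The total weight $\Sigma=\tr\rho^R+\tr\rho^L$ and the polarisation $\vec P$ thus obey
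\begin{gather}
\Sigma P_1=2\re(\rho^R_{\ua\da}-\rho^L_{\ua\da}),\qquad
\Sigma P_2=-2\im(\rho^R_{\ua\da}+\rho^L_{\ua\da}),\notag\\
\Sigma P_3=(\rho^R_{\ua\ua}-\rho^R_{\da\da})-(\rho^L_{\ua\ua}-\rho^L_{\da\da}).\label{P}
\end{gather}
In $t\to b\ell^+\nu$ the dependence on the top spin is a factor $1+\vec P\cdot\hat\ell$, where $\hat\ell$ is the lepton direction in the top rest frame \cite{jezabek}. Up to the branching ratio,
\begin{equation}
\frac{d\hat\sigma}{d\hat t\,d\Omega_\ell}=\frac{\alpha_s\,\Sigma}{48\,zw^2s^2}\;\frac{1+\vec P\cdot\hat\ell}{4\pi}.\label{master}
\end{equation}
Antitop production follows by CP conjugation. The scalar, vector and tensor amplitudes have charged-current counterparts in tH$^-$ and tW production, whose density matrices were computed in \cite{huitu,sharma}.

\section{Results}

\paragraph{Production spectra.}
Since $n_S$, $n_X$, $n_K$ and $n_H$ do not contain $g_{L,R}$, the spectra can depend on the chirality only through $\zeta$ in tZ production. For that coupling alone, (\ref{table2}) gives
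\begin{equation}
\sum|n_G|^2_{h=L}-\sum|n_G|^2_{h=R}=\frac{2y^2m^2(g_L^2-g_R^2)}{Q^2E^2}
\Big[(y^2+2z^2)Q^2+y^4m^2p_T^2+2zy^2\Delta\,Q\Big]>0 .
\end{equation}
A left-handed quark gives the larger rate at every point. This agrees in sign with the few per cent difference between the total cross-sections of \cite{juan-zt}. In all the other cases the insensitivity seen in \cite{amorim} is exact.

\paragraph{The best lepton variable.}
Suppose that one type of coupling $c$ is present, other than $\zeta$ in tZ, and let $\kappa=(|c_R|^2-|c_L|^2)/(|c_R|^2+|c_L|^2)$. By (\ref{P}), $\vec P=\kappa\vec P^R$, where $\vec P^R$ is the polarisation for $\kappa=1$. The likelihood of a sample then depends on $\kappa$ only through $\prod_i(1+\kappa\,\mathcal O_i)$, with
\begin{equation}
\mathcal O=\vec P^R\cdot\hat\ell .
\end{equation}
No function of the production kinematics and the top decay products, including a multivariate classifier, carries more information on $\kappa$. This is the optimal observable of \cite{optimal}, and the idea of adapting the top spin axis to the process is that of \cite{mahlon}. The Fisher information per event at $\kappa=0$ is $\la|\vec P^R|^2\ra/3$, so we need lower bounds on the polarisation. In the bounds below a single coupling of a single chirality is present.

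\paragraph{A guaranteed analysing power in tZ and tH production.}
The angle $\theta^*$ of \cite{amorim} is measured from the laboratory direction of the top. In the top rest frame this axis is along $-(e^{-Y}\hat p_1+e^{Y}\hat p_2)$, where $Y$ is the top rapidity in the direction of the quark. We use instead its value at $Y=0$,
\begin{equation}
\hat e_T=(m\,\hat e_1+p_T\,\hat e_3)/m_T ,
\end{equation}
which is the transverse axis of the Collins--Soper frame \cite{collins}. In practice one boosts the event along the beam to zero top rapidity before computing $\theta^*$. Let $a=\vec P\cdot\hat e_T$ for $h=L$ and $a=-\vec P\cdot\hat e_T$ for $h=R$. Then
\begin{align}
a&\ge\frac{p_T}{m_T}&&\text{for tZ via $K$ and t$\gamma$ via $\lambda$, at all $p_T$},\label{bK}\\
a&\ge\frac{p_T}{m_T}&&\text{for tZ via $\zeta$, if $p_T^2\ge M_Zm_T$},\label{bG}\\
a&\ge\frac{p_T}{m_T}\,\frac{p_T^2-m^2}{p_T^2+m^2}&&\text{for tH via $\eta$, if $p_T\ge m$}.\label{bS}
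\end{align}
For $m=172.5$~GeV the condition in (\ref{bG}) holds above $p_T=143$~GeV.

To prove these bounds, note that (\ref{P}) gives
\begin{equation}
a=\frac{p_T-2J/\tr\rho}{m_T},\qquad J=m\,\rho_{\ua\da}+p_T\,\rho_{\ua\ua},
\end{equation}
where we may take $\rho=\sum nn^T$. From (\ref{table}),
\begin{equation}
J_K=-\frac{m^2p_T}{y}\Big[2z(p_T^4+\mu^4+M^2p_T^2)+\mu^2\big(2\mu^2-(1+z)M^2\big)+p_T^2(2\mu^2-yM^2)\Big].
\end{equation}
Every term in the bracket is positive because $\mu\ge M$, which proves (\ref{bK}). From (\ref{table2}),
\begin{equation}
J_G=\frac{zym^2p_T}{E^2}\Big[2yg_R^2\Big(1+z+\frac{y^2m^2}{Q}\Big)-4yg_Lg_R-\delta^2\Big(1+\frac{p_T^2}{M^2}\Big)\Big].
\end{equation}
We have $y(1+z)\le1$, $Q\ge p_T^2$, $-4yg_Lg_R\le\delta^2$ and $2g_{L,R}^2\le\delta^2$. For either chirality the bracket is thus at most $\delta^2(m_T^2/p_T^2-p_T^2/M^2)$, which proves (\ref{bG}). Finally $J_S=m^2p_T(p_T^2+\mu^2)$, so that
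\begin{equation}
a=\frac{p_T}{m_T}\,\frac{p_T^4+\mu^4-2m^2\mu^2}{p_T^4+\mu^4+2m^2p_T^2}.
\end{equation}
The numerator is at least $p_T^4-m^4$ and the denominator at most $m_T^4$, which proves (\ref{bS}).

In proton collisions the polarisation is a weighted average over the two possible directions of the quark. Since $p_T$ and $\hat e_T$ are the same for both, (\ref{bK})--(\ref{bS}) hold there for any parton densities. In particular, boosted tH events are sensitive to the chirality of the charm coupling, which the observables of \cite{rindani} are not.

There is no such bound for the vector coupling. For $p_T\to\infty$ at fixed $z$, (\ref{table}) gives
\begin{equation}
a\to\frac{y^2m^2-2(1+z^2)M^2}{y^2m^2+2(1+z^2)M^2},
\end{equation}
which changes sign at $z\simeq0.23$, because longitudinal and transverse Z bosons come with opposite top spins. For this coupling the chirality alone does not fix the sign of the lepton asymmetry.

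\paragraph{Bounds over the whole phase space.}
At parton level the length of the polarisation vector satisfies
\begin{equation}
|\vec P|>0.9259\ \ (\text{t$\gamma$ via }\lambda),\qquad
|\vec P|>\frac1{\sqrt2}\ \ (\text{t$\gamma$ via }\zeta),\qquad
|\vec P|=1\ \ (\text{tH via }\zeta).\label{sharp}
\end{equation}
The constants are the best possible, the first to the digits shown. The last statement holds because only one amplitude, $n_H^b$, contributes. For the other two we use $1-|\vec P|^2=4\det\rho/(\tr\rho)^2$. We set $m=1$, $\tau=-\hat t$ and $\tau'=-\hat u$, so that $s=1+\tau+\tau'$, $y=\tau'/s$ and $p_T^2=y\tau$.

For $\lambda$ only the rows $aa$ and $ba$ of (\ref{table}) survive. They give $\det\rho=4y^3\tau^3(1+\tau)^2$ and
\begin{equation}
\tr\rho=2y\big[A+y(1+\tau^2)\big]=2yzD,\qquad A=2\tau(\tau^2+2\tau+2),\qquad D=A+\tau'(1+\tau)(1+2\tau).
\end{equation}
As a check, this trace inserted in (\ref{master}) reproduces the unpolarised cross-section in Eq.~(2.7) of \cite{forslund}. It follows that
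\begin{equation}
1-|\vec P|^2=\frac{4y\tau^3(1+\tau)^2}{[A+y(1+\tau^2)]^2}.\label{depol}
\end{equation}
The denominator is at least $4yA\ge16y\tau$, so for $\tau\le\frac14$ the ratio is below $0.03$. For $\tau\ge\frac14$ we have $A\ge1+\tau^2$, so the ratio increases with $y$ towards its value $4\tau^3/[(1+\tau)(1+2\tau)]^2$ at $y=1$. This is largest at $\tau=(3+\sqrt{33})/4$, where it equals $0.14264\ldots<\frac17$. The first bound follows.

For $\zeta$ the two amplitudes are a common factor times $(p_T,z-\tau)$ and $(0,1+\tau)$. Using $z=(1+\tau)/s$ and the inequality of arithmetic and geometric means,
\begin{equation}
1-|\vec P|^2=\frac{4s^3(s-1)^2\,\tau\tau'}{\big[2s(s^2-2s+2)\tau+(s^2+1)\tau'\big]^2}
\le\frac12\,\frac{s^2}{s^2+1}\,\frac{(s-1)^2}{(s-1)^2+1}<\frac12 .
\end{equation}
The value $\frac12$ is approached for $\tau=\frac12$ and $s\to\infty$. This completes the proof of (\ref{sharp}).

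For $\lambda$ a uniform bound survives when the quark direction is unknown:
\begin{equation}
|\vec P|>1/\sqrt2\qquad\text{in $pp\to t\gamma$, for any parton densities.}\label{hadron}
\end{equation}
To see this, let $|k\ra=\sqrt y\,|1\ra+p_T|2\ra/(r\sqrt y)$ be the photon spinor. Up to signs the two amplitudes are $\sqrt{2yz}\,\bar u|\chi_i\ra$, with
\begin{equation}
|\chi_1\ra=\tau|k\ra,\qquad |\chi_2\ra=|k\ra+|2\ra[21]\la1k\ra .
\end{equation}
The opposite quark direction is obtained by $1\leftrightarrow2$ and $\tau\leftrightarrow\tau'$, and we denote it by a prime. Two normalised spinors pointing along $\hat n$ and $\hat n'$ have a squared determinant $(1-\hat n\cdot\hat n')/2$. Moreover $|\la k\chi_2\ra|^2=|\la k\chi_2'\ra|^2=s\tau\tau'$ and $\la\chi_2\chi_2'\ra=(s+2)[21]\la1k\ra\la2k\ra$. Hence
\begin{equation}
1-\vec P\cdot\vec P'=\frac{2\sum_{ij}|\la\chi_i\chi_j'\ra|^2}{DD'}
=\frac{2s\tau\tau'\,[\tau^2+\tau'^2+(s+2)^2]}{DD'} .
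\end{equation}
With $x=\tau+\tau'$, the numerator is at most $\tau\tau'(4x^3+16x^2+30x+18)$. Since $x^2\ge4\tau\tau'$,
\begin{align}
DD'&=(\tau\tau')^2(2x+1)^2+\tau\tau'(6x^3+14x^2+19x+9)+x^2(2x^2+4x+4)\notag\\
&\ge\tau\tau'(6x^3+22x^2+35x+25).
\end{align}
Comparing coefficients gives $1-\vec P\cdot\vec P'\le\frac67$. Both $|\vec P|^2$ and $|\vec P'|^2$ exceed $\frac67$. For any weight $f\in[0,1]$ we then have $|f\vec P+(1-f)\vec P'|^2>\frac67-\frac{10}{7}f(1-f)\ge\frac12$, which is (\ref{hadron}).

The angle $\theta^*$ has no uniform guarantee. Near the t$\gamma$ threshold, with $Y\neq0$, its axis is $\pm\hat e_3$, and for $\lambda$ one has $\rho_{\ua\ua}\simeq2\tau'^2$ and $\rho_{\da\da}\simeq8\tau\tau'$. Its analysing power vanishes at $\tau'=4\tau$ and averages to $\frac13$ in magnitude, although $|\vec P|\to1$ by (\ref{depol}). In this limit, at parton level, $\la\cos\theta^*\ra$ needs nine times as many events as $\mathcal O$ to measure a small $\kappa$.

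\paragraph{Sensitivity to the chirality.}
We now have an axis with analysing power at least $a_0=1/\sqrt2$ for all $pp\to t\gamma$ events produced via $\lambda$, and for $pp\to tZ$ events with $p_T\ge m$ produced via $K$ or $\zeta$. Let $c$ be the cosine of the lepton angle to that axis. Its density is $(1\pm ac)/2$ for the two chiralities, with $a\ge a_0$. Choose the chirality by the sign of $\sum_i\ln[(1+a_0c_i)/(1-a_0c_i)]$.

For the upper sign, Markov's inequality bounds the probability of a wrong choice by the product of the means of $\sqrt{(1-a_0c_i)/(1+a_0c_i)}$. This function decreases with $c_i$, so its mean is largest at $a=a_0$. The lower sign is symmetric. For $n$ events,
\begin{equation}
\text{Prob(wrong chirality)}\le\Big[\frac12\int_{-1}^1\sqrt{1-c^2/2}\;dc\Big]^n=\Big(\frac{2+\pi}{4\sqrt2}\Big)^n .
\end{equation}
Thus 158 signal events bring this probability below $2.9\times10^{-7}$, the one-sided $5\sigma$ level. This holds for either flavour, any collider energy and any further cuts on the production kinematics. It assumes no background and ideal reconstruction of the top decay.

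\paragraph{Phases.}
The phases of the couplings generate a polarisation normal to the scattering plane. Write $N=\sum_ic_in_i$ and $[n,n']=\sum(n_\ua n'_\da-n_\da n'_\ua)$. Each chirality adds $-2\sum_{i<j}\im(c_ic_j^*)[n_i,n_j]$ to $\Sigma P_2$. From (\ref{table}) and (\ref{table2}),
\begin{align}
[n_X,n_K]&=-2z\,p_Tw^2,\notag\\
[n_X,n_G]&=p_T\Big[2g_R+\frac{\delta\,m^2}{M^2}+\frac{2zy\Delta g_R}{Q}+\frac{zym^2(g_L+g_R)}{E}\Big],\notag\\
[n_K,n_G]&=mp_T\Big[(2z-1)g_R-g_L-\frac{2zy\Delta g_R}{Q}+zy\,\frac{2zm^2g_R-M^2(g_L+g_R)}{E}\Big],\label{odd}\\
[n_S,n_H]&=-mp_T\,(Q+2ym^2-y\mu^2)/E .\notag
\end{align}
For the photon the third line becomes $-2ym(p_T^4+ym^2p_T^2+zy^2m^4)/(p_TE)$. This expression, like the first and last lines, has a fixed sign over the whole partonic phase space. For $\zeta=0$ the result for tZ is simply
\begin{equation}
P_2\,\frac{d\hat\sigma}{d\hat t}=-\frac{\alpha_sg_w^2}{48c_w^2}\,\frac{p_T}{M_Zs^2}\,\im\big(X_LK_L^*+X_RK_R^*\big).
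\end{equation}
Related CP asymmetries in tW production were studied in \cite{sharma-cp}. Beyond leading order absorptive parts also contribute to $P_2$, and top and antitop must then be compared.

\paragraph{Determination of all the couplings.}
Now let all ten couplings of one flavour be present. Suppose that (\ref{master}) is known for the three processes on some open region of phase space. Then:
\begin{itemize}
\item[(a)] All ten moduli are determined. So are the real parts of $\lambda\zeta^*$, $\eta\zeta^*$, $X\zeta^*$, $K\zeta^*$ and $XK^*$, separately for each chirality.
\item[(b)] Assume that $I_LI_R(I_L+I_R)\ne0$ for each of $I=\im(\lambda\zeta^*)$, $\im(\eta\zeta^*)$ and $\im(XK^*)$. Then the couplings are determined up to the rephasing of $q_L$ and $q_R$, so all 18 physical parameters are fixed.
\end{itemize}
The lepton is essential: without it, t$\gamma$ and tH production measure only sums over the two chiralities.

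To prove (a), consider $\Sigma(1-P_3)/2=\rho^R_{\da\da}+\rho^L_{\ua\ua}$. It is a rational function of $z$ and $p_T^2$, so its values on an open set fix its poles and its limits. Each step below is also applied to $\Sigma(1+P_3)/2$, which has $R\leftrightarrow L$. After each step we subtract all the terms that have become known. For tZ we drop the prefactor in (\ref{N}) and put $K'=-K/M$ and $\zeta'=2\zeta/m$.
\begin{enumerate}
\item The double pole at $Q=0$ has coefficient $-2zy^2m^8M^2g_R^2|\zeta'_R|^2$. This gives $|\zeta_h|$.
\item At large $p_T$ the coefficient of $p_T^6$ is then $4\big[y|K'_R|^2+(zg_R-g_L)\re(K'\zeta'^*)_R\big]/y^3$. The two functions of $z$ are independent because $g_L\ne g_R$. This gives $|K_h|$ and $\re(K\zeta^*)_h$.
\item The remaining simple pole at $Q=0$ has residue $4zym^5\Delta\,g_R\re(X\zeta'^*)_R$. This gives $\re(X\zeta^*)_h$.
\item The remaining coefficient of $p_T^4$ is
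\[
\frac{m^2}{M^2}|X_R|^2+\frac{2(1+z^2)}{y^2}|X_L|^2+\frac{2m}{y}\big[(1+z)\re(XK'^*)_R+2z\re(XK'^*)_L\big].
\]
The double pole at $y=0$ gives $|X_h|$, and the rest gives $\re(XK^*)_h$.
\item For t$\gamma$, with the $|\zeta_h|^2$ terms removed, the limit $p_T\to0$ is
\[
e^2m^4\big[2y^2|\lambda_L|^2+\tfrac83\,y\re(\lambda\zeta^*)_L-\tfrac{16}{3}\,z\re(\lambda\zeta^*)_R\big],
\]
and $y^2$, $y$ and $z$ are independent.
\item For tH, with the $|\zeta_h|^2$ terms removed, the coefficient of $p_T^4$ is
\[
\frac12|\eta_R|^2-\frac{\sqrt2}{mv}\Big[\frac{\mu^2}{y^2}\re(\eta\zeta^*)_R+\frac{m^2}{y}\re(\eta\zeta^*)_L\Big],
\]
and the three functions are independent because $M_H\ne0$.
\end{enumerate}
This proves (a).

Under the assumption of (b) both $\zeta_h$ are non-zero, and we use the two free phases to make them positive. By (a), each of $\lambda_h$, $\eta_h$ and the pair $(X_h,K_h)$ is then known up to complex conjugation. Only the signs of the six numbers $I_h$ remain.

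For t$\gamma$ and tH, $\Sigma P_2$ gives $I_L+I_R$ directly. For tZ, (\ref{odd}) shows that $\Sigma P_2/(p_Tw^2)$ is a combination of the independent functions $1$, $z$, $zy/Q$, $zy/E$ and $z^2y/E$. Take the coefficient of $z$ and subtract $1/m^2$ times that of $z^2y/E$. The terms with $\zeta$ cancel and leave a known non-zero multiple of $I_L+I_R$. In each case $|I_L|$, $|I_R|$ and $I_L+I_R$ are known and non-zero, which fixes both signs. This proves (b).

Some assumption is needed in (b). If $I_L=-I_R\ne0$ for t$\gamma$, conjugating both $\lambda_h$ at fixed positive $\zeta_h$ changes the couplings but not (\ref{master}).

Both statements extend to proton collisions, with u and c couplings present together, under one condition on the parton densities. At fixed $s$ there are four luminosities, one for each flavour and quark direction. If they are linearly independent functions of the rapidity of the t$B$ system, the four partonic distributions can be separated, and (b) determines all 36 parameters. These are statements of uniqueness; the precision attainable with a finite sample requires a detector-level study.

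\end{document}
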